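# Local survival of the contact process on trees of large degree: convergence and comparison

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contact process on the homogeneous tree of degree $d+1$ and its critical infection rate $\lambda_2(d)$ for local survival. The known asymptotic bounds on $\sqrt d\,\lambda_2(d)$ are $2-\sqrt2$ from below and $1$ from above. Our main result is that $\lambda_2(d)=c_*/\sqrt d+O(1/d)$. The constant $c_*\in(0.59,0.72)$ is the critical parameter of a two-state process of McKean–Vlasov type, which describes the root when every infection of a child lands on a previously unused subtree. We show that this process bounds the infection probability of the root from above for every $d$. We also prove a matching lower bound for large $d$, uniformly in time.

**Keywords:** contact process; homogeneous tree; local survival; virgin island model; McKean–Vlasov limit.

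**AMS MSC:** 60K35; 60G55; 92D25.

## 1 Introduction

A basic model for a locally regulated population on a graph is the contact process $(\xi_t)_{t\ge0}$. Its state is the set of infected vertices, and its transitions are

$$\xi\to\xi\setminus\{v\}\ \text{ at rate }1,\qquad \xi\to\xi\cup\{v\}\ \text{ at rate }\lambda\,\#\{v'\in\xi: v'\sim v\}.\tag{1.1}$$

Each vertex may be viewed as an island with room for one individual. Let $T_d$, $d\ge2$, be the tree in which every vertex has $d+1$ neighbours, and start with a single infected vertex $o$. There are two critical values. Above $\lambda_1(d)$ the infection survives with positive probability. Above $\lambda_2(d)$ it survives *locally*, that is, with positive probability $o$ is infected at arbitrarily large times.

The question of this paper is how these values behave for large $d$. For the first one the answer is $\lambda_1(d)\sim1/d$, as for a branching random walk. The second one is harder. An infected vertex infects about $\lambda d$ children, and together they reinfect it at a rate of order $\lambda^2d$. So the relevant scale is $\lambda=c/\sqrt d$. On this scale a positive fraction of the attempted reinfections find the vertex already infected, and the interaction does not disappear as $d\to\infty$.

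We now recall what is known; see Section I.4 of Liggett (1999) for a general account. Pemantle (1992) proved $\lambda_1<\lambda_2$ for $d\ge3$. Liggett (1996a) settled the case $d=2$, and Stacey (1996) gave a proof for all $d\ge2$. For the branching random walk the local survival threshold is $1/(2\sqrt d)$, see Madras and Schinazi (1992). Pemantle's lower bound shows that the contact process has a larger constant. Together with Liggett's upper bound $\lambda_2(d)\le1/(\sqrt d-1)$, it gives

$$2-\sqrt2\ \le\ \liminf_{d\to\infty}\sqrt d\,\lambda_2(d)\ \le\ \limsup_{d\to\infty}\sqrt d\,\lambda_2(d)\ \le\ 1.\tag{1.2}$$

As far as we know, these are the best bounds to date, and the existence of the limit has been open. Huang and Durrett (2020) found sharp asymptotics of $\lambda_2$ on periodic trees whose vertices of large degree are separated by vertices of much smaller degree. Nam, Nguyen and Sly (2022) found those of $\lambda_1$ on Galton–Watson trees. Fernley and Jacob (2026) study percolation of the contact process on $T_d$.

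Our approach comes from Hutzenthaler (2012). That paper bounds a system of locally regulated diffusions by the *virgin island model* of Hutzenthaler (2009), in which each emigrant founds a new island. It also shows that the bound is attained in the limit of many islands. The comparison rests on a generator inequality and an integration by parts formula, a method which goes back to Cox, Fleischmann and Greven (1996). We apply this idea to the children of a vertex. The new feature is that the descendants of an emigrant return to the mother island, and local survival depends on exactly these returns.

The limit can be guessed as follows. Let $X_t$ indicate that the root is infected at time $t$. Infections leave the root at rate $d\lambda X_s$, and nearly all of them reach a subtree that has not been used before. A child infected at time $s$ behaves like a new root. It therefore sends an infection back at time $t$ with intensity $\lambda\,\mathbb E[X_{t-s}]$. Each child does so with small probability, so the returns should be Poissonian. With $c^2=d\lambda^2$ we are led to a process with $X_0=1$ and transitions

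$$1\to0\ \text{ at rate }1,\qquad 0\to1\ \text{ at rate }c^2\int_0^tX_s\,\mathbb E[X_{t-s}]\,ds.\tag{1.3}$$

This resembles a nonlinear Hawkes process (Brémaud and Massoulié 1996), except that the kernel is determined by the law of the process itself. Put $M(c)=\int_0^\infty\mathbb E[X_t]\,dt$. We show that the equation $cM(c)=1$ has a unique solution $c_*$, and that

$$\frac{c_*}{\sqrt d}\ \le\ \lambda_2(d)\ \le\ \frac{c_*}{\sqrt d}+\frac Cd\qquad\text{for all }d\ge2.\tag{1.4}$$

We have no closed formula for $c_*$. We prove that $0.59<c_*<0.72$, so neither bound in (1.2) is sharp, and we give approximations of $c_*$ with explicit errors.

Convergence on bounded time intervals would not give (1.4). The main step is to show that the error in the integration by parts formula is at most $O(d^{-1/2})$ times the main term *at every time*. Such an error can be absorbed into a small change of $c$.

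## 2 The virgin island model of a vertex

All functions in this section are defined on $[0,\infty)$. We write $f*g(t)=\int_0^tf(s)g(t-s)\,ds$ and $\|f\|=\int_0^\infty f(t)\,dt$, and $f^{*k}$ is the $k$-fold convolution of $f$.

Two standard facts on a Poisson process $\eta$ with intensity measure $\nu$ will be used; see Theorems 4.4 and 20.4 of Last and Penrose (2018). The first is the *Mecke equation*: for measurable $F\ge0$,

$$\mathbb E\sum_{x_1,\dots,x_k\in\eta\text{ distinct}}F(x_1,\dots,x_k,\eta)=\int\mathbb E\,F(x_1,\dots,x_k,\eta+\delta_{x_1}+\dots+\delta_{x_k})\,\nu^{\otimes k}(dx).$$

The second is the *Harris inequality*: two events that are increasing in the points of $\eta$ in a given set, and decreasing in the remaining points, are positively correlated.

Let $K\ge0$ be bounded and measurable. Place *recovery marks* on $[0,\infty)$ according to a Poisson process of rate $1$. Independently, take a Poisson process of *bridges* $(s,r)$, $0\le s<r$, with intensity $K(r-s)\,ds\,dr$. A bridge stands for an infection that leaves at time $s$ and returns at time $r$.

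We write $s\leadsto t$ if $t$ can be reached from $s$ by moving forward in time without meeting a mark, and by jumping from the start of a bridge to its end. This event depends only on the marks and bridges inside $[s,t]$. Define

$$X_t=\mathbf 1_{\{0\leadsto t\}},\qquad \Phi(K)(t)=\mathbb P(0\leadsto t).$$

Clearly

$$e^{-t}\le\Phi(K)(t)\le1,\qquad\Phi(K)(t+u)\ge e^{-u}\,\Phi(K)(t)\quad\text{for }t,u\ge0.\tag{2.1}$$

The process $X$ jumps from $1$ to $0$ at rate $1$, and from $0$ to $1$ at rate $(K*X)(t)$. So (1.3) says that $m(t)=\mathbb E[X_t]$ solves

$$m=\Phi(c^2m).\tag{2.2}$$

**Lemma 2.1.** *Let $K,K',f,g$ be bounded, measurable and non-negative, and let $c>0$.*

1. *If $K\le K'$, then $0\le\Phi(K')-\Phi(K)\le\Phi(K)*(K'-K)*\Phi(K')$.*
2. *If $f\le\Phi(c^2f)$ and $g\ge\Phi(c^2g)$, then $f\le g$.*
3. *Equation (2.2) has a unique solution $m_c$. It is the increasing limit of the functions given by $m_c^{(0)}=0$ and $m_c^{(n+1)}=\Phi(c^2m_c^{(n)})$. The function $M(c):=\|m_c\|\in[1,\infty]$ is non-decreasing and left-continuous.*

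*Proof.* For part 1, add independent extra bridges with kernel $K'-K$ to those with kernel $K$. Suppose that $0\leadsto t$ holds only with their help, and let $(s,r)$ be the first extra bridge on a connecting path. Then $0\leadsto s$ without extra bridges, and $r\leadsto t$. These two events concern disjoint time intervals, so the Mecke equation gives the bound.

For part 2, put $h=(f-g)^+$. By part 1,

$$f\le\Phi(c^2(g+h))\le g+c^2\,1*h*1.$$

Hence $h(t)\le c^2t\int_0^th(s)\,ds$, and Gronwall's inequality gives $h=0$.

For part 3, the iterates increase by part 1. Part 1 and dominated convergence also allow us to pass to the limit in the recursion. Uniqueness and monotonicity in $c$ follow from part 2. The same passage to the limit shows that $\lim_{c'\uparrow c}m_{c'}$ solves (2.2). Left-continuity of $M$ now follows by monotone convergence. ∎

We call the process $X$ with kernel $c^2m_c$ the *virgin island model* with parameter $c$. Its critical parameter is

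$$c_*:=\sup\{c>0:M(c)<\infty\}.$$

**Proposition 2.2.**

1. *The number $c_*$ is the unique solution of $cM(c)=1$.*
2. *We have $0.59<c_*<0.72$.*
3. *For $n\ge1$ let $c_n=\sup\{c>0:c\|m_c^{(n)}\|\le1\}$. Then $\frac n{n+1}\,c_n\le c_*\le c_n$.*

We prove this in Section 6. Since $c_1=1$, the case $n=1$ of part 3 recovers the branching random walk constant $1/2$ and Liggett's constant $1$.

## 3 Main results

Let $\mathbb T$ be the rooted tree in which every vertex has $d$ children. It is the component of $o$ when one edge at $o$ is removed from $T_d$. Let $(\xi_t)_{t\ge0}$ be the contact process on $\mathbb T$ started from the root $o$, and set

$$Y_t=\mathbf 1_{\{o\in\xi_t\}},\qquad p(t)=p_{d,\lambda}(t)=\mathbb E[Y_t],\qquad c=\lambda\sqrt d.$$

Our first theorem is the lower bound needed for convergence to the virgin island model.

**Theorem 3.1.** *For every $c_0\in(0,1)$ there are finite constants $C$ and $d_0$ with the following property. Let $d\ge d_0$, $c\in[c_0,1]$ and $\lambda=c/\sqrt d<\lambda_2(d)$, and put $\varepsilon=C/\sqrt d<1$. Then $\|p\|\le2/c$ and*

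$$p(t)\ \ge\ (1-\varepsilon)\,m_{(1-\varepsilon)c}(t)\qquad\text{for all }t\ge0.$$

Section 4 contains the proof. Our second theorem is a comparison without any error term.

**Theorem 3.2.** *For all $d\ge2$, $\lambda>0$ and $t\ge0$ we have $p(t)\le m_c(t)$.*

Section 5 contains the proof.

One result on $T_d$ is taken from the literature. Let $u_n$ be the probability that the contact process on $T_d$, started from $o$, ever infects a given vertex at distance $n$. The strong Markov property gives $u_{n+k}\ge u_nu_k$. Hence

$$\beta(\lambda):=\lim_{n\to\infty}u_n^{1/n}\quad\text{exists and satisfies}\quad\beta(\lambda)\ge u_1.$$

Lalley and Sellke (1998) proved the conjecture of Liggett (1996b) that

$$\beta(\lambda)\le d^{-1/2}\qquad\text{whenever }\lambda<\lambda_2(d).\tag{3.1}$$

This enters only in Lemma 4.3. The two theorems now yield the asymptotics of the critical value.

**Theorem 3.3.** *There is a finite constant $C$ such that (1.4) holds. In particular, $\sqrt d\,\lambda_2(d)\to c_*$ as $d\to\infty$.*

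*Proof.* Let $c\le c_*$. Theorem 3.2 and Proposition 2.2 give $\lambda\|p\|\le cM(c)/\sqrt d\le d^{-1/2}$. By Lemma 4.1 below, $u_n\le d^{-n/2}\to0$. On the event that $o$ is infected at arbitrarily large times, almost surely every vertex is infected at some time. This event therefore has probability at most $\inf_nu_n=0$, which proves the lower bound.

For the upper bound, apply Theorem 3.1 with $c_0=1/2$. Let $d\ge d_0$ be so large that $c_*+\varepsilon<1$. Suppose that $\sqrt d\,\lambda_2(d)>c_*+\varepsilon$. Then we can choose $c\in(c_*+\varepsilon,1]$ with $c/\sqrt d<\lambda_2(d)$. Since $(1-\varepsilon)c>c_*$, the theorem gives $\|p\|=\infty$, which contradicts its bound $\|p\|\le2/c$. The finitely many remaining values of $d$ are covered by enlarging $C$. ∎

We also obtain the spatial decay rate $\beta$ below the transition.

**Corollary 3.4.** *Fix $c\in(0,c_*)$ and let $\lambda=c/\sqrt d$. As $d\to\infty$,*

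$$\int_0^\infty|p(t)-m_c(t)|\,dt\to0\qquad\text{and}\qquad\sqrt d\,\beta(\lambda)\to cM(c).$$

*Proof.* By Theorem 3.3 we have $\lambda<\lambda_2(d)$. The first claim follows from Theorems 3.1 and 3.2 and the left-continuity of $M$. Lemmas 4.1 and 4.3 give $\beta(\lambda)=\lambda\|p\|+O(\lambda^2)$, and the second claim follows. ∎

## 4 Convergence to the virgin island model

### 4.1 Outline

Throughout Sections 4 and 5 we write

$$K=c^2p,\qquad q=\Phi(K).$$

Thus $q$ is the infection probability of a root whose children are replaced by Poisson bridges with the same mean number of returns. Our goal is the pointwise inequality $q-p\le\varepsilon q$. It makes $p/(1-\varepsilon)$ a supersolution of (2.2) with a slightly smaller parameter.

Subsection 4.3 gives an exact formula for $q-p$. The difference has two sources: one infection of a child may return several times, and an infection may enter a subtree that is already in use. Both are bounded by $\lambda$ times convolutions of $q$ with several copies of $p$. In Subsection 4.4 we show that convolution with $p$ increases $q$ by at most a constant factor.

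### 4.2 Preliminaries

We use the graphical representation of the contact process. Every vertex carries recovery marks at rate $1$, and every oriented edge carries arrows at rate $\lambda$. We write $(v,s)\to(v',t)$ if there is a path that moves forward in time, may follow arrows and avoids marks. The subtree $\mathbb T_v$ formed by $v$ and its descendants is a copy of $\mathbb T$.

For a vertex $v$ at depth $k$ put $G_k(t)=\mathbb P((v,0)\to(o,t))$. By time reversal, $G_k(t)=\mathbb P(v\in\xi_t)$.

**Lemma 4.1.** *For all $k,n\ge0$ we have $G_k\le\lambda^kp^{*(k+1)}$ and $u_n\le(\lambda\|p\|)^n$.*

*Proof.* Cut a path from $(v,0)$ to $(o,t)$ at its first crossings of the $k$ edges between $v$ and $o$. Each of the $k+1$ pieces leads from the root of a copy of $\mathbb T$ back to that root, and stays inside this copy. The pieces occupy disjoint time intervals. The Mecke equation for the $k$ crossing arrows gives the first bound.

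For the second bound, let $o=v_0,\dots,v_n$ be a geodesic in $T_d$. Between its first visits to $v_j$ and to $v_{j+1}$, a path stays in the component of $v_j$ obtained by removing the edge $v_jv_{j+1}$. This component is a copy of $\mathbb T$ rooted at $v_j$. Apply the Mecke equation again. ∎

Next we estimate second moments. Define

$$w(s)=\int_0^s\mathbb E[Y_rY_s]\,dr.$$

The following bound is of the tree-graph type of Aizenman and Newman (1984).

**Lemma 4.2.** *Let $c\le1$, $t>0$ and $A\ge\int_0^tp(s)\,ds$. Then, on $[0,t]$,*

$$w\le A\sum_{k\ge0}(\lambda A)^k\big(p^{*(2k+1)}+p^{*(2k+2)}+p^{*(2k+3)}\big).$$

*Proof.* Let $f_u(S)$ be the probability that $o$ is infected at time $u$ when the initial state is $S$. For $v$ at depth $k$, the graphical representation gives the subadditivity bound

$$0\le f_u(S\cup\{v\})-f_u(S\setminus\{v\})\le G_k(u).$$

The expected flip rate of $v$ at time $u$ is at most $\rho_k(u)$, where

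$$\rho_k:=G_k+\lambda G_{k-1}+d\lambda G_{k+1}\le\lambda^k\big(\mathbf 1_{\{k\ge1\}}p^{*k}+p^{*(k+1)}+p^{*(k+2)}\big).$$

Here $G_{-1}=0$, and we used Lemma 4.1 and $d\lambda^2\le1$.

Let $r\le s\le t$. The covariance of $Y_r$ and $Y_s$ is the expected covariation of the martingales $f_{r-u}(\xi_u)$ and $f_{s-u}(\xi_u)$, $u\in[0,r]$. There are $d^k$ vertices at depth $k$, so

$$\mathbb E[Y_rY_s]\le p(r)p(s)+\sum_{k\ge0}d^k\int_0^r\rho_k(u)\,G_k(r-u)\,G_k(s-u)\,du.$$

To avoid questions of integrability, one first derives this for the process restricted to a finite subtree, and then lets the subtree increase to $\mathbb T$.

Now integrate over $r\in[0,s]$ and use $\int_0^tG_k\le\lambda^kA^{k+1}$. We get

$$w\le Ap+\sum_{k\ge0}d^k\lambda^kA^{k+1}\,\rho_k*G_k.$$

Inserting the bounds on $\rho_k$ and $G_k$, and using $d\lambda^3\le\lambda$, gives the claim. ∎

**Lemma 4.3.** *Let $c\in[c_0,1]$, $A=2/c_0$ and $\lambda<\lambda_2(d)$. Suppose that $d$ is so large that $6A^4d^{-1/2}<1$. Then*

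$$\|p\|\le2/c\qquad\text{and}\qquad\beta(\lambda)\ge\lambda\|p\|-6A^4\lambda^2.$$

*Proof.* Let $L_t=\int_0^tY_s\,ds$, and suppose that $\mathbb E[L_t]\le A$. Since $\lambda A^3\le1/2$, Lemma 4.2 yields

$$\mathbb E[L_t^2]=2\int_0^tw(s)\,ds\le6A^4\sum_{k\ge0}(\lambda A^3)^k\le12A^4.$$

In $T_d$, the arrows from $o$ to its neighbour outside $\mathbb T$ are independent of $Y$. Hence

$$\beta(\lambda)\ge u_1\ge\mathbb E\big[1-e^{-\lambda L_t}\big]\ge\lambda\,\mathbb E[L_t]-6A^4\lambda^2.\tag{4.1}$$

By (3.1), this implies $c\,\mathbb E[L_t]\le1+6A^4\lambda<2$. So the continuous function $t\mapsto\mathbb E[L_t]$ never takes the value $2/c\le A$. This proves the first claim. For the second, let $t\to\infty$ in (4.1). ∎

The last preliminary result says that $p$ cannot grow quickly.

**Lemma 4.4.** *If $c\le1$ and $0\le h\le\min(1,t)$, then $p(t-h)\ge4^{-7}p(t)$.*

*Proof.* For $t\le2$ this follows from $p(t-h)\ge e^{-2}$. Let $t>2$.

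There are at most $2^nd^{n/2}$ closed walks of length $n$ from $o$. So the expected number of paths from $(o,0)$ to $(o,t)$ that use exactly $n$ arrows is at most $e^{-t}(2t)^n/n!$. The sum of these terms over $n>6t+1$ is at most

$$e^{-t}\,2^{-6t-1}e^{4t}\le\tfrac12e^{-t}\le\tfrac12p(t).$$

Consequently, with probability at least $p(t)/2$ there is a connecting path with at most $6t+1$ arrows.

Put $\theta=1-h/t$. By a time change, $p(t-h)$ is the infection probability of $o$ at time $t$ when the infection rate is $\theta\lambda$ and the recovery rate is $\theta$. Raising the recovery rate to $1$ only lowers this probability. Arrows at rate $\theta\lambda$ are obtained by keeping each original arrow with probability $\theta$. Hence $p(t-h)\ge\frac12\theta^{6t+1}p(t)$. Finally, $\theta^t\ge1/4$ and $\theta\ge1/2$. ∎

### 4.3 Replacing subtrees by virgin islands

In this subsection $\lambda>0$ is arbitrary. Fix $t>0$. Attach to the time line of $o$ an independent Poisson process of bridges with kernel $K$. The relation $\leadsto$ refers to these bridges and to the marks of $o$.

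For $s\in[0,t]$ let

$$B=B_s=\{r\in[s,t]:r\leadsto t\}.$$

This set is independent of the graphical representation up to time $s$, and $\mathbb P(r\in B)=q(t-r)$. Let $\mathcal G_s$ be generated by the graphical representation up to time $s$, together with the marks of $o$ and the bridges after time $s$.

For a child $i$ of $o$, consider the arrows from $i$ to $o$ at times $r\in B$.

- Let $N_i$ be the number of these arrows for which $(i,s)\to(i,r)$ inside $\mathbb T_i$.
- Let $H_i$ be the event that, for one of these arrows and some $v\in\xi_s\cap\mathbb T_i$, we have $(v,s)\to(i,r)$ inside $\mathbb T_i$.

Given $\mathcal G_s$, the pairs $(N_i,H_i)$ are independent for different $i$. Moreover,

$$\mathbb E[N_i\mid\mathcal G_s]=a:=\lambda\int_Bp(r-s)\,dr.$$

Define

$$D_i(s)=a\,\mathbb P(H_i^c\mid\mathcal G_s)-\mathbb P(N_i\ge1,\,H_i^c\mid\mathcal G_s).\tag{4.2}$$

The next lemma is the integration by parts formula, written in terms of the graphical representation. The quantities $D_i$ play the role of the difference of the two generators.

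**Lemma 4.5.** *With sums and products ranging over the children of $o$,*

$$q(t)-p(t)=\lambda\sum_i\int_0^t\mathbb E\Big[Y_s\mathbf 1_{\{s\notin B\}}\,D_i(s)\prod_{j\ne i}\mathbb P(H_j^c\mid\mathcal G_s)\Big]\,ds.$$

*Proof.* Form the *$s$-hybrid* diagram by deleting the arrows that leave $o$ after time $s$, and admitting the bridges that start after time $s$. Let $\pi(s)$ be the probability that $(o,0)$ is connected to $(o,t)$ in this diagram. Then $\pi(0)=q(t)$ and $\pi(t)=p(t)$.

The $s$-hybrid and the $(s+h)$-hybrid arise from a common diagram. For the first we add the bridges that start in $(s,s+h]$ and end before $t$. For the second we add the arrows that leave $o$ during $(s,s+h]$. Both additions are Poisson processes of total intensity $O(h)$. Up to time $t$, the common diagram differs from any given intermediate hybrid with probability $O(h)$. A first order expansion therefore gives

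$$\pi(s+h)-\pi(s)=\int_s^{s+h}\gamma(s')\,ds'+O(h^2)$$

uniformly in $s$, where

$$\gamma(s)=\lambda\sum_i\gamma_i(s)-\int_s^tK(r-s)\,\gamma(s,r)\,dr.$$

Here $\gamma_i(s)$ is the probability that the $s$-hybrid has no connection, but acquires one when an arrow from $o$ to $i$ is added at time $s$. The quantity $\gamma(s,r)$ is the same probability for an added bridge $(s,r)$. Summing over fine partitions of $[0,t]$ yields $p(t)-q(t)=\int_0^t\gamma(s)\,ds$.

It remains to identify $\gamma$. Up to time $s$ the $s$-hybrid is the contact process, and after time $s$ no path enters a subtree from $o$. So the $s$-hybrid has a connection if and only if $Y_s=1$ and $s\in B$, or some $H_j$ occurs. Put

$$F=\{Y_s=1,\ s\notin B\}\cap\bigcap_jH_j^c.$$

Then $\gamma_i(s)=\mathbb P(F,\,N_i\ge1)$ and $\gamma(s,r)=\mathbb P(F,\,r\in B)$. Since $\int_BK(r-s)\,dr=d\lambda a$, we obtain

$$-\gamma(s)=\lambda\sum_i\mathbb E\big[\mathbf 1_F\,(a-\mathbf 1_{\{N_i\ge1\}})\big].$$

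Conditioning on $\mathcal G_s$ completes the proof. ∎

**Lemma 4.6.** *We have $q-p\le c^2\lambda\,(2w+\lambda p^{*3})*p*q$.*

*Proof.* From (4.2),

$$\begin{aligned}D_i(s)&\le a-\mathbb P(N_i\ge1\mid\mathcal G_s)+\mathbb P(N_i\ge1,\,H_i\mid\mathcal G_s)\\&\le\mathbb E[(N_i-1)^+\mid\mathcal G_s]+a\,\mathbf 1_{\{\xi_s\cap\mathbb T_i\ne\emptyset\}}.\end{aligned}$$

Consider the pairs of arrows from $i$ to $o$, at times $r'<r$ with $r\in B$, such that both are reached from $(i,s)$ inside $\mathbb T_i$. Their number is at least $(N_i-1)^+$. Hence

$$\mathbb E[(N_i-1)^+\mid\mathcal G_s]\le\lambda^2\int_Bw(r-s)\,dr.$$

Insert these bounds into Lemma 4.5, and use that $B$ is independent of $\xi_s$. This gives

$$q-p\le d\lambda^3\,p*w*q+\lambda^2\,y*p*q,\qquad y(s):=\mathbb E\big[Y_s\,\#\{i:\xi_s\cap\mathbb T_i\ne\emptyset\}\big].$$

The number of occupied subtrees is at most the number of arrows that leave $o$ at times $r<s$ with $Y_r=1$. Adding an arrow from $o$ to $i$ at time $r$ raises $Y_s$ by at most the indicator of $(i,r)\to(o,s)$. This event is independent of $Y_r$. By the Mecke equation and Lemma 4.1,

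$$y\le d\lambda\,(w+p*G_1)\le d\lambda\,(w+\lambda p^{*3}).$$

The claim follows because $d\lambda^3=c^2\lambda$. ∎

### 4.4 Absorbing the error

**Lemma 4.7.** *Let $c\in[c_0,1]$ and $\|p\|\le2/c$. Then $p*q\le\Gamma q$, where $\Gamma=2+3e\,4^7/c_0^2$.*

*Proof.* By (2.1),

$$\int_0^{\min(1,t)}p(r)\,q(t-r)\,dr\le q(t)\int_0^1e^r\,dr\le2q(t).$$

Now let $t>1$ and $B=\{r\in(1,t]:r\leadsto t\}$. Given $B$, the number of bridges from $[0,1]$ to $B$ is Poisson with mean

$$\Lambda=\int_0^1\!\!\int_BK(r-s)\,dr\,ds\le\|K\|\le2.$$

If there is such a bridge and $[0,1]$ contains no mark, then $0\leadsto t$. We have $1-e^{-x}\ge x/3$ on $[0,2]$. Together with Lemma 4.4 this gives

$$q(t)\ge\frac{\mathbb E[\Lambda]}{3e}\ge\frac{c^2\,4^{-7}}{3e}\int_1^tp(r)\,q(t-r)\,dr.$$

Adding the two bounds proves the lemma. ∎

### 4.5 Proof of Theorem 3.1

Let $A=2/c_0$, let $\Gamma$ be as in Lemma 4.7, and put $C=(12A+1)\Gamma^4$. Choose $d_0$ so large that, for $d\ge d_0$, Lemma 4.3 applies, $A\Gamma^2d^{-1/2}\le1/2$ and $\varepsilon=C/\sqrt d<1$.

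Lemma 4.3 gives $\|p\|\le2/c\le A$. Iterating Lemma 4.7 gives $p^{*j}*q\le\Gamma^jq$ for all $j\ge1$. By Lemma 4.2,

$$w*p*q\le3A\Gamma^4\sum_{k\ge0}(\lambda A\Gamma^2)^k\,q\le6A\Gamma^4q.$$

Lemma 4.6 now yields $q-p\le C\lambda q\le\varepsilon q$.

The bounded function $g=p/(1-\varepsilon)$ therefore satisfies

$$g\ge q=\Phi\big((1-\varepsilon)c^2g\big)\ge\Phi\big((1-\varepsilon)^2c^2g\big).$$

Part 2 of Lemma 2.1 gives $g\ge m_{(1-\varepsilon)c}$, as claimed. ∎

## 5 Comparison with the virgin island model

The comparison comes from the sign of the terms in Lemma 4.5. An infection sent into a subtree that is already in use adds less than one sent into an empty subtree. Also, several returns from one child add less than the same mean number of independent returns. These two effects correspond to the two inequalities in the proof below. Together they take the place of the concavity and subadditivity used by Hutzenthaler (2012).

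**Lemma 5.1.** *For every $s\in[0,t]$ and every child $i$ of $o$, we have $D_i(s)\ge0$ almost surely.*

*Proof.* Condition on $\mathcal G_s$. The events $\{N_i\ge1\}$ and $H_i$ are increasing in the arrows and decreasing in the marks that remain random. By the Harris inequality and Markov's inequality,

$$\mathbb P(N_i\ge1,\,H_i^c\mid\mathcal G_s)\le\mathbb P(N_i\ge1\mid\mathcal G_s)\,\mathbb P(H_i^c\mid\mathcal G_s)\le a\,\mathbb P(H_i^c\mid\mathcal G_s).\qquad∎$$

*Proof of Theorem 3.2.* Lemmas 4.5 and 5.1 give $p\le q=\Phi(c^2p)$. Part 2 of Lemma 2.1 then gives $p\le m_c$. ∎

## 6 The critical parameter of the virgin island model

This section proves Proposition 2.2 and does not use the tree. We write $m=m_c$, $M=M(c)$ and $K=c^2m$, and $X$ denotes the process with kernel $K$.

### 6.1 The equation $cM(c)=1$

Take the smaller kernel to be zero in part 1 of Lemma 2.1, and integrate over bounded intervals. This shows that $\|\Phi(K')\|\le1/(1-\|K'\|)$ whenever $\|K'\|<1$. By induction, $\|m_c^{(n)}\|\le2$ for all $n$ if $c\le1/2$. Hence $c_*\ge1/2$.

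**Lemma 6.1.** *If $M(c)<\infty$, then $cM(c)\le1$.*

*Proof.* Put $\tau(R)=\int_R^\infty m(t)\,dt$. This is positive and tends to $0$ as $R\to\infty$. Fix $t_0<R$ and let $L=\int_0^{t_0}X_s\,ds$.

Given $(X_s)_{s\le t_0}$, the number of bridges $(s,r)$ with $s\le t_0$, $X_s=1$ and $r-s>R$ is Poisson with mean $c^2\tau(R)L$. If there is such a bridge, take the one with the smallest end point $r$. The set $\{t:r\leadsto t\}$ lies in $(R,\infty)$, and $X=1$ on it. It is determined by marks and bridges that were not used to select $r$, so its conditional mean length is $M$. Therefore

$$\tau(R)\ge M\,\mathbb E\big[1-e^{-c^2\tau(R)L}\big].$$

Divide by $\tau(R)$ and let $R\to\infty$ to get $1\ge c^2M\,\mathbb E[L]$. Then let $t_0\to\infty$. ∎

**Lemma 6.2.** *If $cM(c)<1$, then $M(c')<\infty$ for some $c'>c$.*

*Proof.* For $c'>c$ put $h(t)=\int_0^t(m_{c'}-m)(s)\,ds$. Part 1 of Lemma 2.1 gives

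$$h(t)\le M\big((c'^2-c^2)M+c'^2h(t)\big)\big(M+h(t)\big).$$

Choose $\delta>0$ with $c^2M(M+\delta)<1$. If $c'$ is close enough to $c$, the inequality fails when $h(t)=\delta$. Since $h$ is continuous and $h(0)=0$, we conclude that $M(c')\le M+\delta$. ∎

*Proof of part 1 of Proposition 2.2.* Lemma 6.1 and $M\ge1$ show that $c_*\le1$. Lemma 6.1 and left-continuity give $c_*M(c_*)\le1$, and Lemma 6.2 excludes strict inequality. The function $cM(c)$ is strictly increasing on $(0,c_*]$ and infinite beyond $c_*$, so the solution is unique. ∎

### 6.2 Bounds on the critical parameter

From now on $c=c_*$, so that $M=1/c$ and $\|K\|=c$.

*Proof of part 2 of Proposition 2.2.* We begin with the upper bound. Let $\sigma$ be the first mark. By (2.1), $\int_u^\infty K\ge ce^{-u}$ for all $u\ge0$. So, given $\sigma$, the number of bridges that start before $\sigma$ and end after $\sigma$ is Poisson with mean at least $cU$. Here $U=1-e^{-\sigma}$ is uniform on $[0,1]$.

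Following the first such bridge to end, as in the proof of Lemma 6.1, we get

$$M\ge1+M\,\mathbb E\big[1-e^{-cU}\big].$$

This is equivalent to $c^2\le1-e^{-c}$. The function $x^2-1+e^{-x}$ is convex, vanishes at $0$ and is positive at $0.72$. Hence $c<0.72$.

For the lower bound, we count the jumps of $X$. The expected number of downward jumps is $M<\infty$, and there is exactly one more downward jump than there are upward jumps. Thus

$$M=1+\iint_{r<t}K(t-r)\,\mathbb P(X_r=1,\ X_t=0)\,dr\,dt.$$

The probability in the integrand is at most $m(r)(1-m(t-r))$. With $J=\int_0^\infty m(t)^2\,dt$ we obtain $M\le1+c^2M(M-J)$, that is,

$$J\le\frac{2c-1}{c^2}.\tag{6.1}$$

From $m(t)\ge e^{-t}$ we get $J\ge1/2$. Then (6.1) gives Pemantle's constant, $c\ge2-\sqrt2$, and in particular $c^2>1/3$.

To improve on this, suppose that $[0,t]$ contains a mark. Let the first mark be at $a$ and the last at $a+g$, and write $t=a+g+b$. Since $K(u)\ge c^2e^{-u}$, the mean number of bridges from $[0,a)$ to $(a+g,t]$ is at least

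$$x=c^2(1-e^{-a})\,e^{-g}\,(1-e^{-b}).$$

As $x<0.52$, such a bridge exists with probability at least $1-e^{-x}\ge0.74x$, and then $0\leadsto t$. After integration over $t$, the triple $(a,g,b)$ has the measure $e^{-a-b}\,da\,(\delta_0(dg)+dg)\,db$. Consequently,

$$\int_0^\infty e^{-t}\big(m(t)-e^{-t}\big)\,dt\ \ge\ 0.74\,c^2\cdot\frac16\cdot\frac32\cdot\frac16=\frac{0.74\,c^2}{24}.$$

It follows that $J\ge\frac12+\frac{0.74\,c^2}{12}>0.52$. The right-hand side of (6.1) is increasing on $(0,1]$ and is less than $0.518$ at $c=0.59$. Hence $c>0.59$. ∎

*Proof of part 3 of Proposition 2.2.* Since $m_c^{(n)}\le m_c$, we have $c_*\le c_n$.

Put $h_n=M-\|m_c^{(n)}\|$, so that $h_0=1/c$. By part 1 of Lemma 2.1 and $cM=1$,

$$h_{n+1}\le(M-h_{n+1})\,c^2h_n\,M=(1-ch_{n+1})\,h_n.$$

Thus $h_{n+1}\le h_n/(1+ch_n)$, and induction gives $h_n\le1/(c(n+1))$. This means that $c\|m_c^{(n)}\|\ge n/(n+1)$.

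The iterates are non-decreasing in the parameter. So every $c'>\frac{n+1}nc$ satisfies $c'\|m_{c'}^{(n)}\|>1$, and therefore $c_n\le\frac{n+1}n\,c_*$. ∎

## References

Aizenman, M. and Newman, C. M. (1984). Tree graph inequalities and critical behavior in percolation models. *J. Statist. Phys.* **36**, 107–143.

Brémaud, P. and Massoulié, L. (1996). Stability of nonlinear Hawkes processes. *Ann. Probab.* **24**, 1563–1588.

Cox, J. T., Fleischmann, K. and Greven, A. (1996). Comparison of interacting diffusions and an application to their ergodic theory. *Probab. Theory Related Fields* **105**, 513–528.

Fernley, J. and Jacob, E. (2026). Percolation of the contact process on the regular tree. arXiv:2609.09972.

Huang, X. and Durrett, R. (2020). The contact process on periodic trees. *Electron. Commun. Probab.* **25**.

Hutzenthaler, M. (2009). The virgin island model. *Electron. J. Probab.* **14**, 1117–1161.

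Hutzenthaler, M. (2012). Interacting diffusions and trees of excursions: convergence and comparison. *Electron. J. Probab.* **17**. arXiv:1104.1060.

Lalley, S. P. and Sellke, T. (1998). Limit set of a weakly supercritical contact process on a homogeneous tree. *Ann. Probab.* **26**, 644–657.

Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process.* Cambridge University Press.

Liggett, T. M. (1996a). Multiple transition points for the contact process on the binary tree. *Ann. Probab.* **24**, 1675–1710.

Liggett, T. M. (1996b). Branching random walks and contact processes on homogeneous trees. *Probab. Theory Related Fields* **106**, 495–519.

Liggett, T. M. (1999). *Stochastic Interacting Systems: Contact, Voter and Exclusion Processes.* Springer.

Madras, N. and Schinazi, R. (1992). Branching random walks on trees. *Stochastic Process. Appl.* **42**, 255–267.

Nam, D., Nguyen, O. and Sly, A. (2022). Critical value asymptotics for the contact process on random graphs. *Trans. Amer. Math. Soc.* **375**.

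Pemantle, R. (1992). The contact process on trees. *Ann. Probab.* **20**, 2089–2116.

Stacey, A. M. (1996). The existence of an intermediate phase for the contact process on trees. *Ann. Probab.* **24**, 1711–1726.
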